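\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\te}{\widetilde e}
\newcommand{\trho}{\widetilde\varrho}
\newcommand{\pS}{p_{\mathcal S}}
\newcommand{\pT}{p_{\mathcal T}}
\newcommand{\Lie}{\mathcal L}

\title{A short proof of the constraint algebra on a lightlike boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Canepa, Cattaneo and Tecchiolli on the Poisson brackets of the constraints of Palatini--Cartan gravity on a lightlike boundary, in every dimension $N\geq4$. Seven of the ten brackets follow from covariance. The other three follow from a closed formula for the multiplier of the degeneracy constraint, and we obtain them in coordinate-free form.
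\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the coframe formulation of General Relativity, the method of Kijowski and Tulczyjew \cite{KT79} associates to a boundary a symplectic space with a set of constraints. On a spacelike or timelike boundary there are three families of constraints, $L_c$, $P_\xi$ and $H_\lambda$, and all are first class \cite{CS19,CCS21}. Canepa, Cattaneo and Tecchiolli \cite{CCT21} showed that a lightlike boundary carries a fourth family, the \emph{degeneracy constraint} $R_\tau$. Their main theorem \cite[Section 4.3]{CCT21} lists the ten Poisson brackets.

Their proof solves the equations for $\tau$ component by component in normal coordinates, works out how $\tau$ varies with the coframe, and expands the brackets one at a time. It is the only proof we know of; the extension to matter fields \cite{CFHT24} refers back to it. In this paper we give a proof that needs none of these three steps and takes no result from \cite{CCT21} for granted.

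The definitions of the constraints and of the spaces $\mathcal S$, $\mathcal T$, $\mathcal K$ are those of \cite{CCT21}. That $L_c$ and $P_\xi$ generate gauge transformations and diffeomorphisms is known from \cite{CS19,CCS21}, and reading off brackets from the equivariance of a momentum map is a textbook device \cite{MR99}. Our linear algebra rests on the Lefschetz isomorphism and on a standard commutation relation for double forms (cf.\ \cite{Kul72}). A combinatorial treatment of multiplication by the coframe can be found in \cite{Can24}.

For $N=4$, the relation between the second class constraints and the shear is explained in \cite{AS15,DS17}. In the metric formalism, where the reduction is studied in \cite{CFL26,HMRS26}, a transport operator like the one in \eqref{e:transport} below appears in \cite{CFL26}.

\subsection{Structure of the paper}
The rest of this Introduction fixes the conventions and outlines the argument. Section \ref{s:tech} states two algebraic lemmas, whose proofs are in Appendix \ref{s:app}. Section \ref{s:known} treats the part of the boundary structure that does not depend on the signature. The main result is Theorem \ref{t:main} in Section \ref{s:deg}.

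\subsection{Palatini--Cartan formalism}
Let $\Sigma$ be the oriented boundary of a manifold of dimension $N\geq4$, and let $(\mathcal V,\eta)$ be an oriented Lorentzian vector bundle of rank $N$ over $\Sigma$. The spaces $\Omega^{i,j}=\Omega^i(\Sigma,\bigwedge^j\mathcal V)$ form an algebra, graded commutative for the total degree. Elements of $\Omega^{N-1,N}$ can be integrated, and complementary bidegrees are dual to each other. Multipliers and variations have compact support.

The fields are an injective bundle map $e\colon T\Sigma\to\mathcal V$, seen as $e=dx^\mu e_\mu\in\Omega^{1,1}$, and a metric connection $\omega$. We write $e^{[k]}=e^k/k!$, which is zero for $k<0$, and
\[
T=d_\omega e,\qquad \mathcal G=e^{[N-3]}F_\omega+\Lambda e^{[N-1]} .
\]
The field equations restrict to $T=0$ and $\mathcal G=0$, for a suitably normalised cosmological constant $\Lambda$. We fix a section $e_n$ of $\mathcal V$ transversal to $E=e(T\Sigma)$ and a reference connection $\omega_0$. We put $a=\omega-\omega_0$ and $\Lie_\xi=\iota_\xi d_{\omega_0}+d_{\omega_0}\iota_\xi$.

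Bivectors act by derivations, with $[vw,u]=v\,\eta(w,u)-w\,\eta(v,u)$. Let $i_u$ be contraction with $\eta(u,\cdot)$. The even derivation $\varrho=dx^\mu i_{e_\mu}$ satisfies $\varrho e=0$ and $[v,e]=-\varrho v$ for $v\in\Omega^{1,2}$. For $\tau\in\Omega^{N-3,N-1}$ the product $\tau v$ is zero for degree reasons. Applying $\varrho$ to it gives
\begin{equation}\label{e:transfer}
\tau[v,e]=(\varrho\tau)\,v .
\end{equation}

\subsection{Overview}
The proof rests on three observations.
\begin{enumerate}
\item $L_c+P_\xi$ is the momentum map for the automorphisms of $\mathcal V$. Its bracket with a constraint therefore only records how the multiplier and the background data transform. This gives seven brackets.
\item The other three brackets are on-shell statements. On shell, the field dependence of multipliers and projections is multiplied by $T=0$, so it never has to be computed.
\item The multipliers of the degeneracy constraint are exactly the forms $\tau_s=e^{[N-4]}n\ell s$. Here $\ell,n$ are null vectors and $s$ is a symmetric trace-free tensor on a screen. They satisfy $\varrho\tau_s=e^{[N-3]}s$, so on shell $R_{\tau_s}$ simply moves $e$ by $-s$.
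\end{enumerate}

\section{Technical results}\label{s:tech}

Let $W^{i,j}$ denote multiplication by $e^{[N-3]}$ on $\Omega^{i,j}$, and let $\mathcal N=e\,\Omega^{1,0}\oplus e_n\Omega^{2,0}$.

\begin{lemma}\label{l:W}
\begin{enumerate}
\item $W^{1,1}$ is injective and $W^{1,2}$ is surjective.
\item $\Omega^{2,1}=\Ker W^{2,1}\oplus\mathcal N$, and $\alpha\in\mathcal N$ if and only if $e_ne^{N-4}\alpha\in\Ima W^{1,1}$.
\item $\Ker W^{1,2}$ and $\Ker W^{2,1}$ have the same rank and consist of forms with values in $\bigwedge E$.
\end{enumerate}
\end{lemma}

\subsection{Results for the degeneracy constraint}
Assume that $e$ is \emph{lightlike}, i.e., that $e^*\eta$ is everywhere degenerate. Its kernel is spanned by a vector field $X$, which we normalise so that $\ell=e(X)$ satisfies $\eta(e_n,\ell)=1$. Then $E=\ell^\perp$.

Choose any one-form $\beta$ with $\beta(X)=1$, and call its kernel the \emph{screen}. The image $U$ of $\te=e-\beta\ell$ is Euclidean of rank $N-2$. Let $n$ be the null vector orthogonal to $U$ with $\eta(n,\ell)=1$. In a local orthonormal frame $u_A$ of $U$ we have
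\[
\te=\theta^Au_A,\qquad \varrho=\trho+\beta\, i_\ell,\qquad\text{where }\trho=\theta^Ai_{u_A}.
\]
Let $\Lambda^{i,j}\subset\Omega^{i,j}$ consist of the forms built from the $\theta^A$ and $u_A$ alone. Every form has a unique expansion in $\beta,\ell,n$ with coefficients in these spaces. We write $t\in\Lambda^{1,1}$ as $t=\hat t\circ\te$ with $\hat t\in\mathrm{End}\,U$, and we set
\[
\mathcal D=\{s\in\Lambda^{1,1}:\hat s\text{ is symmetric and trace-free}\},\qquad \vol=n\beta\ell\,\te^{[N-2]} .
\]
The rank of $\mathcal D$ is $N(N-3)/2$. Following \cite{CCT21}, define
\[
\mathcal S=\{\tau\in\Omega^{N-3,N-1}:e\tau=0,\ \trho\tau=0\},\qquad
\mathcal K=\Ker W^{1,2}\cap\Ker\varrho .
\]

\begin{lemma}\label{l:S}
\begin{enumerate}
\item The map $s\mapsto\tau_s=e^{[N-4]}n\ell s$ is an isomorphism $\mathcal D\to\mathcal S$. For $s\in\mathcal D$ and $t\in\Lambda^{1,1}$,
\begin{equation}\label{e:key}
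\varrho\tau_s=e^{[N-3]}s,\qquad e^{[N-2]}s=0,\qquad \tau_s\,\beta t=\tr(\hat s\hat t)\,\vol .
\end{equation}
\item $\mathcal K=\ell\,\mathcal D$.
\item $\Ker W^{2,1}=\varrho(\Ker W^{1,2})\oplus\beta\mathcal D$, and $\mathcal S$ annihilates the first summand.
\end{enumerate}
\end{lemma}

Let $\mathcal T$ be any complement of $\varrho(\Ker W^{1,2})$ in $\Ker W^{2,1}$, for example $\beta\mathcal D$. By the lemma, $\mathcal T$ is dual to $\mathcal S$. Let $\pT$ be the projection of $\Omega^{2,1}$ onto $\mathcal T$ along the annihilator of $\mathcal S$. Its transpose $\pS$ is a projection of $\Omega^{N-3,N-1}$ onto $\mathcal S$.

We require these choices to depend smoothly and pointwise on $e$. Since lightlike coframes do not form an open set, we also extend $\pT$ and its transpose smoothly to nearby coframes. The extension will play no role.

\section{Boundary structure and known results}\label{s:known}

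The space of pairs $(e,\omega)$ carries the closed two-form
\[
\varpi(\mathbb X,\mathbb Y)=\int_\Sigma e^{[N-3]}(\mathbb X_e\mathbb Y_\omega-\mathbb Y_e\mathbb X_\omega).
\]
By Lemma \ref{l:W}(1), its kernel consists of the shifts of $\omega$ by $\Ker W^{1,2}$. The quotient by these shifts is the \emph{geometric phase space}.

We say that a functional $\Phi$ is \emph{Hamiltonian} at a point if, at that point,
\begin{equation}\label{e:ham}
\delta\Phi=\int_\Sigma \delta e\,w+e^{[N-3]}b\,\delta\omega\qquad\text{for some }b\in\Omega^{1,1},\ w\in\Omega^{N-2,N-1}.
\end{equation}
By Lemma \ref{l:W}(1) there is then a vector $\mathbb X$ with $\mathbb X_e=-b$ and $e^{[N-3]}\mathbb X_\omega=w$, that is, with $\delta\Phi=\varpi(\cdot,\mathbb X)$. For two such functionals we set
\begin{equation}\label{e:br}
\{\Phi_1,\Phi_2\}=\varpi(\mathbb X_1,\mathbb X_2)=\delta\Phi_2(\mathbb X_1)=\int_\Sigma b_2w_1-b_1w_2 .
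\end{equation}
Let $Q$ be any smooth choice of representatives of the classes $[\omega]$ that passes through the point. Adding kernel vectors makes the $\mathbb X_i$ tangent to $Q$. Hence \eqref{e:br} is the Poisson bracket of $\Phi_1|_Q$ and $\Phi_2|_Q$ on the geometric phase space, and we never need to differentiate the equations defining $Q$.

For $c\in\Omega^{0,2}$ and a vector field $\xi$, the first two constraints are
\[
L_c=\int_\Sigma c\,e^{[N-3]}T,\qquad P_\xi=\int_\Sigma\iota_\xi e\,e^{[N-3]}F_\omega+L_{\iota_\xi a}.
\]
The infinitesimal automorphism $A=[c,\cdot]-\Lie_\xi$ is an even derivation, and $\int_\Sigma Ax=0$ for $x$ of top degree. It acts on connections by $[A,d_\omega]=[A\omega,\cdot]$. Explicitly,
\begin{equation}\label{e:Aomega}
A\omega=-d_\omega(c+\iota_\xi a)-\iota_\xi F_\omega .
\end{equation}
Put $J_A=L_c+P_\xi$ and $\mathbb A=(Ae,A\omega)$. The next result is known \cite{CS19,CCS21}; we include a proof.

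\begin{proposition}\label{p:mom}
At every point, $\delta J_A=\varpi(\cdot,\mathbb A)$ and $\{J_A,J_B\}=-J_{[A,B]}$.
\end{proposition}

\begin{proof}
Stokes' theorem and $\iota_\xi(e^{[N-2]}F_\omega)=0$ give $J_A=\int_\Sigma e^{[N-2]}A\omega$. Since $A\omega$ is affine in $\omega$ with linear part $A$,
\[
\delta J_A=\int_\Sigma e^{[N-3]}\delta e\,A\omega+e^{[N-2]}A\delta\omega=\int_\Sigma e^{[N-3]}(\delta e\,A\omega-Ae\,\delta\omega).
\]
In the same way, $\delta J_B(\mathbb A)=\int_\Sigma e^{[N-2]}\big(B(A\omega)-A(B\omega)\big)=-J_{[A,B]}$.
\end{proof}

\section{Degenerate boundary structure}\label{s:deg}

\subsection{Fixing a representative}
From now on $e$ is lightlike. The \emph{structural constraint} of \cite{CCT21} is
\begin{equation}\label{e:struct}
e_ne^{N-4}(T-\pT T)\in\Ima W^{1,1},\qquad\text{equivalently}\qquad T-\pT T\in\mathcal N .
\end{equation}

\begin{proposition}\label{p:rep}
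If $e_n$ is orthogonal to $U$, every class $[\omega]$ has a representative satisfying \eqref{e:struct}, unique up to $\mathcal K$.
\end{proposition}

\begin{proof}
In this case $e\tau=e_n\tau=0$ for $\tau\in\mathcal S$, so $\pT\mathcal N=0$. Thus $\pT$ is the middle projection in $\Omega^{2,1}=\varrho(\Ker W^{1,2})\oplus\mathcal T\oplus\mathcal N$, and \eqref{e:struct} says that the first component of $T$ vanishes. A shift of $\omega$ by $v\in\Ker W^{1,2}$ changes $T$ by $-\varrho v$.
\end{proof}

In \cite{CCT21} the remaining freedom is removed by setting the $\mathcal K$-component of $\omega$ to zero. We allow any value of this component, and below we assume only \eqref{e:struct}.

\subsection{Constraints of the theory}
For field-independent $x\in\Omega^{N-3,N-1}$ and $\mu\in\Omega^{0,1}$, define
\[
R_x=\int_\Sigma x\,\pT T=\int_\Sigma(\pS x)\,T,\qquad
H(\mu)=\int_\Sigma\mu\,\mathcal G+e^{[N-4]}a\mu\,\pT T .
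\]
The \emph{degeneracy constraint} is $R_\tau$, where $\tau$ lies in $\mathcal S$ at the point under consideration. The \emph{Hamiltonian constraint} is $H_\lambda=H(\lambda e_n)$, where $\lambda$ is a function. We put
\[
y=e^{[N-4]}a\,e_n,\qquad \tau'_\lambda=\lambda\,\pS y .
\]

Under \eqref{e:struct}, the torsion is the sum of $\pT T$ and of an element of $\mathcal N$, which by Lemma \ref{l:W}(2) is a pointwise linear function of $e^{[N-3]}T$. Hence
\begin{equation}\label{e:lin}
\text{every $\textstyle\int_\Sigma xT$ is a combination of the constraints $L$ and $R$.}
\end{equation}
In particular, all constraints vanish exactly when $T=0$ and $\mathcal G=0$. We call such points \emph{on shell}, and write $\approx$ for equality at them.

The failure of the projections to follow an automorphism $A$ is measured by the bundle map $\dot p_A=\delta\pT(\mathbb A)-[A,\pT]$. We put
\[
\Delta_A(x)=\int_\Sigma x\,\dot p_AT ,
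\]
and write $\Delta_c$ and $\Delta_\xi$ for $A=[c,\cdot]$ and $A=-\Lie_\xi$. By \eqref{e:lin} these terms are combinations of constraints. In \cite{CCT21} the projections are transformed along with the fields, so that $\Delta=0$; see Remark \ref{r:delta}.

Finally, let $\nabla$ be the metric connection on $U$ obtained from $\omega$ by orthogonal projection. Let $F_U\in\Lambda^{2,2}$ and $f\in\Lambda^{1,1}$ be the coefficients of $1$ and of $\beta\ell$ in $F_\omega$. Define a symmetric trace-free endomorphism $\Psi$ of $U$ by
\begin{equation}\label{e:Psi}
\tr(\hat s\Psi)\,\vol=2\tr(\hat s\hat f)\,\vol-n\beta\ell\,\te^{[N-5]}sF_U\qquad\text{for all }s\in\mathcal D .
\end{equation}

\begin{theorem}\label{t:main}
Let $N\geq4$, let $e$ be lightlike and let $\omega$ satisfy \eqref{e:struct}. Then $L_c$, $P_\xi$, $H_\lambda$ and $R_\tau$ are Hamiltonian at $(e,\omega)$, and
\begin{align}
\{L_{c_1},L_{c_2}\}&=-L_{[c_1,c_2]},\qquad\qquad \{P_\xi,L_c\}=L_{\Lie_\xi c},\label{b:1}\\
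\{P_{\xi_1},P_{\xi_2}\}&=P_{[\xi_1,\xi_2]}-L_{F_{\omega_0}(\xi_1,\xi_2)},\label{b:2}\\
\{L_c,R_\tau\}&=-R_{\pS[c,\tau]}+\Delta_c(\tau),\qquad
\{P_\xi,R_\tau\}=R_{\pS\Lie_\xi\tau}+\Delta_\xi(\tau),\label{b:3}\\
\{L_c,H_\lambda\}&=-P_\zeta+L_{\iota_\zeta a}-H_z+R_{\pS(e^{[N-4]}(\iota_\zeta e\,a+\lambda e_nd_{\omega_0}c))}+\Delta_c(\lambda y),\label{b:4}\\
\{P_\xi,H_\lambda\}&=P_\zeta-L_{\iota_\zeta a}+H_z-R_{\pS(e^{[N-4]}(\iota_\zeta e\,a-\lambda e_n\iota_\xi F_{\omega_0}))}+\Delta_\xi(\lambda y).\label{b:5}
\end{align}
Here $\iota_\zeta e+ze_n$ is the decomposition of $[c,\lambda e_n]$ in \eqref{b:4} and of $\Lie_\xi(\lambda e_n)$ in \eqref{b:5}. Moreover,
\begin{equation}\label{b:6}
\{R_{\tau_1},R_{\tau_2}\}\approx F_{\tau_1\tau_2},\qquad
\{R_\tau,H_\lambda\}\approx F_{\tau\tau'_\lambda}+G_{\lambda\tau},\qquad
\{H_{\lambda_1},H_{\lambda_2}\}\approx F_{\tau'_{\lambda_1}\tau'_{\lambda_2}},
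\end{equation}
where, for $\tau=\tau_s$ and $\tau_i=\tau_{s_i}$,
\begin{equation}\label{e:FG}
F_{\tau_1\tau_2}=\int_\Sigma\tr(\hat s_1\nabla_X\hat s_2-\hat s_2\nabla_X\hat s_1)\,\vol,\qquad
G_{\lambda\tau}=\int_\Sigma\lambda\tr(\hat s\Psi)\,\vol .
\end{equation}
The functions $F$ and $G$ in \eqref{b:6} are not combinations of the constraints. More precisely, $F_{\tau_1\tau_2}$ is a non-zero bilinear form at every on-shell point, and the class of every on-shell $\omega$ contains on-shell representatives at which $F_{\tau\tau'}$, $F_{\tau'\tau'}$ and $G$ are non-zero.
\end{theorem}

\begin{remark}
The statement in \cite{CCT21} uses odd multipliers, and ours is its polarisation. This accounts for the missing factors $\frac12$ and for the sign of $\lambda e_nd_{\omega_0}c$. Our $\tau'$ has the opposite sign to theirs. For $N>4$, divided powers rescale $\varpi$ and the constraints by constants, and we display the factor $e^{[N-4]}$ that degree requires in the last summand of the arguments of $R$. The expression for $G$ in \cite{CCT21} involves only the components $f$; the last term of \eqref{e:Psi} is present for $N\geq5$.
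\end{remark}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Step 1: variations.} Let $\mu=\lambda e_n$ and $H^0_\lambda=\int_\Sigma\mu\,\mathcal G$. For $\tau=\tau_s$, Stokes' theorem, \eqref{e:transfer} and \eqref{e:key} give
\begin{align}
\int_\Sigma\tau\,\delta T&=\int_\Sigma-\delta e\,d_\omega\tau+e^{[N-3]}s\,\delta\omega,\label{e:dR}\\
\delta H^0_\lambda&=\int_\Sigma\delta e\,\mu\big(e^{[N-4]}F_\omega+\Lambda e^{[N-2]}\big)+\big(e^{[N-3]}d_\omega\mu-\mu e^{[N-4]}T\big)\delta\omega .\label{e:dH}
\end{align}
The variation of $\pS$ only contributes terms that are pointwise linear in $\delta e$, so $R_\tau$ is of the form \eqref{e:ham}. Write $\pS y=\tau_{s'}$. The coefficient of $\delta\omega$ in $\delta H_\lambda$ is
\[
e^{[N-3]}(d_\omega\mu+\lambda s')-\mu e^{[N-4]}(T-\pT T),
\]
which lies in $\Ima W^{1,1}$ by \eqref{e:struct}. So $H_\lambda$ is Hamiltonian too.

\smallskip
\emph{Step 2: brackets with $L$ and $P$.} Equations \eqref{b:1} and \eqref{b:2} follow from Proposition \ref{p:mom}, together with
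\[
[\Lie_\xi,[c,\cdot]]=[\Lie_\xi c,\cdot],\qquad
[\Lie_{\xi_1},\Lie_{\xi_2}]=\Lie_{[\xi_1,\xi_2]}+[F_{\omega_0}(\xi_1,\xi_2),\cdot].
\]
The bracket $\{J_A,\Phi\}$ is the derivative of $\Phi$ along $\mathbb A$. Along $\mathbb A$ we have
\[
\delta e=Ae,\qquad \delta\mathcal G=A\mathcal G,\qquad \delta a=Aa+A\omega_0,\qquad \delta(\pT T)=A(\pT T)+\dot p_AT .
\]
Integrating $A$ by parts, we get
\begin{align*}
\{J_A,R_\tau\}&=-R_{A\tau}+\Delta_A(\tau),\\
\{J_A,H_\lambda\}&=-H(A\mu)+R_{e^{[N-4]}(A\omega_0)\mu}+\Delta_A(\lambda y).
\end{align*}
The first line is \eqref{b:3}. In the second, $A\omega_0=-d_{\omega_0}c-\iota_\xi F_{\omega_0}$ by \eqref{e:Aomega}. Since $\iota_\zeta e\,e^{[N-1]}=\iota_\zeta e^{[N]}=0$, we also have
\begin{equation}\label{e:tang}
\int_\Sigma\iota_\zeta e\,\mathcal G=P_\zeta-L_{\iota_\zeta a},
\end{equation}
and therefore $H(\iota_\zeta e+ze_n)=P_\zeta-L_{\iota_\zeta a}+H_z-R_{e^{[N-4]}\iota_\zeta e\,a}$. This gives \eqref{b:4} and \eqref{b:5}.

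\smallskip
\emph{Step 3: the other three brackets.} From now on we are on shell, so the coefficients of $T$ and $\mathcal G$ need not be varied. Thus $\delta R_\tau$ is given by \eqref{e:dR}, and $\delta H_\lambda=\delta H^0_\lambda+\delta R_{\tau'_\lambda}$. We insert \eqref{e:dR} and \eqref{e:dH} in \eqref{e:br}.

\emph{Two copies of $H^0$.} The integrand is a multiple of $(d_\omega\mu_2)\mu_1-(d_\omega\mu_1)\mu_2$, where $\mu_i=\lambda_ie_n$. Since $e_ne_n=0$, both products equal $\lambda_1\lambda_2(d_\omega e_n)e_n$. Hence $\{H^0_{\lambda_1},H^0_{\lambda_2}\}=0$.

\emph{Two copies of $R$.} Because $d_\omega e=0$ and the terms with $d_\omega(n\ell)$ cancel,
\[
\{R_{\tau_1},R_{\tau_2}\}=\int_\Sigma s_1d_\omega\tau_2-s_2d_\omega\tau_1=\int_\Sigma\tau_1d_\omega s_2-\tau_2d_\omega s_1 .
\]
Each $\tau_i$ contains $n\ell$ and no $\beta$, so only the coefficient of $\beta$ in $d_\omega s_i$ contributes. To compute it, define $B\in\mathrm{End}\,U$ by letting $B(eY)$ be the $U$-component of $\iota_Yd_\omega\ell$, for $Y$ in the screen. Differentiating $\eta(\ell,e)=0$ and using $T=0$ shows that $B$ is symmetric. The equation $T(X,Y)=0$ gives $\nabla_X(eY)-\te[X,Y]=B(eY)$. Since $s(X)=0$, it follows that for $s\in\mathcal D$
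\begin{equation}\label{e:ds}
\text{the coefficient of $\beta$ in $d_\omega s$ is }(\nabla_X\hat s+\hat sB)\circ\te .
\end{equation}
Now $\tr(\hat s_1\hat s_2B)=\tr(\hat s_2\hat s_1B)$, since all three factors are symmetric. By \eqref{e:key} the bracket is therefore $F_{\tau_1\tau_2}$.

\emph{$R$ and $H^0$.} Using $e^{[N-2]}s=0$ and $d_\omega^2=[F_\omega,\cdot]$, we find
\[
\{R_\tau,H^0_\lambda\}=-\int_\Sigma\mu\,s\,e^{[N-4]}F_\omega+d_\omega\mu\,d_\omega\tau=-\int_\Sigma\mu\big(e^{[N-4]}sF_\omega+[F_\omega,\tau]\big).
\]
We may replace $\mu$ by $\lambda n$. Indeed, the difference has the form $\iota_\zeta e$, and by \eqref{e:tang} and \eqref{b:3} it contributes nothing on shell. Expanding $e^{[N-4]}=\te^{[N-4]}+\beta\ell\,\te^{[N-5]}$ gives
\[
n\,e^{[N-4]}sF_\omega=-\tau\beta f+n\beta\ell\,\te^{[N-5]}sF_U .
\]
Next, $n\tau=0$, and the coefficient of $\beta$ in $[F_\omega,n]$ is $f$, because $[\ell u,n]=-u$ for $u\in U$. Hence
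\[
n[F_\omega,\tau]=-[F_\omega,n]\tau=-\tau\beta f .
\]
By \eqref{e:key} and \eqref{e:Psi}, $\{R_\tau,H^0_\lambda\}=G_{\lambda\tau}$.

Bilinearity now gives \eqref{b:6}. In the last bracket, the cross terms $G_{\lambda_2\tau'_{\lambda_1}}$ and $-G_{\lambda_1\tau'_{\lambda_2}}$ cancel, because $G$ contains no derivative of the multipliers.

\smallskip
\emph{Step 4: non-vanishing.} For $s\in\mathcal D$ and functions $\lambda_1,\lambda_2$,
\begin{equation}\label{e:nonzero}
F_{\lambda_1\tau_s,\lambda_2\tau_s}=\int_\Sigma\big(\lambda_1X(\lambda_2)-\lambda_2X(\lambda_1)\big)\tr(\hat s^2)\,\vol .
\end{equation}
If $s\neq0$, this is non-zero for suitable $\lambda_1,\lambda_2$. This settles $F_{\tau_1\tau_2}$, and also $F_{\tau\tau'}$ and $F_{\tau'\tau'}$ whenever $s'\neq0$.

Now shift $\omega$ by $\ell t\in\mathcal K$, with $t\in\mathcal D$. The torsion does not change. Since $[\ell u,\ell u']=0$ for $u,u'\in U$, the curvature changes by $d_\omega(\ell t)=(d_\omega\ell)t-\ell\,d_\omega t$. So $\mathcal G$ changes by $d_\omega(e^{[N-3]}\ell t)=0$, and we remain on shell. We claim that
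\begin{equation}\label{e:shift}
s'\mapsto s'-t,\qquad \Psi\mapsto\Psi+2\nabla_X\hat t+C(\hat t),
\end{equation}
where $C$ is pointwise linear. The second rule follows from \eqref{e:ds} and \eqref{e:Psi}. For the first, $y$ changes by $-\tau_t+e^{[N-4]}\ell t(e_n-n)$. The last term and the elements of $\mathcal T$ take values in $\bigwedge E$, so their products vanish and $\pS$ kills this term.

The values of $\hat t$ and $\nabla_X\hat t$ at a point can be prescribed freely. We can thus make both $s'$ and $\Psi$ non-zero there.
\end{proof}

\begin{remark}\label{r:delta}
The computation in \cite{CCT21} varies $\beta$ by its Lie derivative and commutes $\pS$ with the symmetries. This amounts to the rule $\dot p_A=0$, under which \eqref{b:3}--\eqref{b:5} are the formulas stated there.

Suppose instead that the screen is held fixed and $\mathcal T=\beta\mathcal D$. Then $\pT$ is a natural function of $e$ and of the screen, so $\dot p_A$ is minus its derivative along the displacement of the screen by $A$. Consequently $\Delta_c=0$, and $\Delta_\xi=0$ if the flow of $\xi$ preserves the screen.

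For other $\xi$ the term cannot be dropped. Take $e_n=n$ and a connection with torsion $T=n\gamma$, where $\gamma\in\Omega^{2,0}$. Then \eqref{e:struct} holds and $\pT T=0$. Differentiating $n\,\pS\tau=0$ with respect to the screen gives $\Delta_\xi(\tau)=\pm\int_\Sigma\tau\dot n\gamma$, where $\dot n\in U$ is the displacement of $n$. By \eqref{e:key}, this is non-zero for suitable $\tau$ and $\gamma$ as soon as $\dot n\neq0$.
\end{remark}

\begin{corollary}\label{c:class}
The constraints $L_c$ and $P_\xi$ are first class. The constraint $R_\tau$ is second class, up to the zero modes solving
\begin{equation}\label{e:transport}
(2\nabla_X+\operatorname{div}_{\vol}X)\,\hat s=0 .
\end{equation}
Suppose that $\Sigma=\Sigma_0\times I$, with $I$ an open interval and $X$ tangent to $I$. Then every on-shell class has a representative at which $H_\lambda-R_{\tau'_\lambda}$ commutes with all the constraints.
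\end{corollary}

\begin{proof}
The first claim is contained in \eqref{b:1}--\eqref{b:5}. For the second, an integration by parts gives
\[
F_{\tau_1\tau_2}=\int_\Sigma\tr\big(\hat s_1(2\nabla_X+\operatorname{div}_{\vol}X)\hat s_2\big)\vol .
\]
For the third, solve the linear ordinary differential equation $2\nabla_X\hat t+C(\hat t)=-\Psi$ along $I$. By \eqref{e:shift}, $G=0$ at $\omega+\ell t$, and Step 3 applies.
\end{proof}

\begin{remark}
In \cite{CCT21} the last conclusion is asserted without choosing a special representative. The argument there discards a term quadratic in $G$ by means of a lemma on matrices without derivatives. Since the matrix to be inverted is the differential operator in \eqref{e:transport}, we have not been able to justify that step. We claim this part of the corollary only for representatives with $\Psi=0$. Theorem \ref{t:main} has no such restriction.
\end{remark}

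In the setting of Corollary \ref{c:class} we recover the count of \cite{CCT21}. The geometric phase space has rank $2N(N-1)$, and there are $N(N+1)/2$ first class and $N(N-3)/2$ second class constraints. The number of local degrees of freedom is
\[
2N(N-1)-N(N+1)-\frac{N(N-3)}2=\frac{N(N-3)}2,
\]
which equals $2$ for $N=4$.

\appendix
\section{Proofs of the technical results}\label{s:app}

We use the linear Lefschetz isomorphism \cite[Proposition 1.2.30]{Huy05}: if $x=\sum_{A=1}^d\theta^Au_A$ in the exterior algebra on the $2d$ generators $\theta^A,u_A$, then multiplication by $x^{d-k}$ is a bijection from degree $k$ to degree $2d-k$, for $0\leq k\leq d$. In particular, multiplication by $x^j$ is injective in degree $k$ when $j+k\leq d$.

\begin{proof}[Proof of Lemma \ref{l:W}]
Write each form as $\alpha=\alpha'+e_n\alpha''$, with $\alpha'$ and $\alpha''$ valued in $\bigwedge E$. Apply the Lefschetz isomorphism to $e$, with $d=N-1$. On $\bigwedge E$-valued forms, $e^{N-3}$ is injective in degree at most $2$, and $e^{N-4}$ is injective in degree at most $3$.

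Hence $W^{1,1}$ is injective, and its transpose $W^{1,2}$ is surjective. It also follows that $\alpha''=0$ on the two kernels in (3). These are exchanged by the automorphism $dx^\mu\leftrightarrow e_\mu$, which sends $e$ to $-e$.

Let $\alpha\in\Omega^{2,1}$. Since $e^{N-2}$ is bijective in degree $1$, there is a unique $\sigma\in\Omega^{1,0}$ with $e^{N-3}(\alpha'-e\sigma)=0$. This gives the direct sum in (2). Finally, $e_ne^{N-4}\alpha\in\Ima W^{1,1}$ means that $e^{N-4}(\alpha'-e\sigma)=0$ for some $\sigma\in\Omega^{1,0}$, that is, $\alpha'=e\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:S}]
We start with three facts about the spaces $\Lambda^{i,j}$.

First, expanding in the $\theta^A$ and $u_A$ gives, for $t,t'\in\Lambda^{1,1}$,
\begin{equation}\label{e:traces}
\te^{[N-3]}t=(\tr\hat t)\,\te^{[N-2]},\qquad
\te^{[N-4]}tt'=\big(\tr\hat t\,\tr\hat t'-\tr(\hat t\hat t')\big)\te^{[N-2]} .
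\end{equation}
Second, $\trho(t_{AB}\theta^Au_B)=t_{AB}\theta^A\theta^B$, so $\trho t=0$ exactly when $\hat t$ is symmetric.

Third, $\trho$ is injective on $\Lambda^{i,j}$ for $i<j$. To see this, declare the monomials orthonormal. The derivation $\trho$ sends $u_A$ to $\theta^A$, and its adjoint $\trho^{\,*}$ is the derivation sending $\theta^A$ to $u_A$. Checking on generators, $[\trho^{\,*},\trho]=j-i$. Hence $|\trho x|^2=|\trho^{\,*}x|^2+(j-i)|x|^2$.

Note also that $\trho$ kills $\beta$, $\ell$, $n$ and $\te$, so it acts on expansions coefficient by coefficient.

(1) In the expansion of $\tau\in\Omega^{N-3,N-1}$, every coefficient has $i<j$, except that of $n\ell$. So $\trho\tau=0$ forces $\tau=n\ell\psi$ with $\psi\in\Lambda^{N-3,N-3}$. By the Lefschetz isomorphism for $\te$, with $d=N-2$, we have $\psi=\te^{[N-4]}s$ for a unique $s\in\Lambda^{1,1}$, and $\trho\psi=0$ if and only if $\trho s=0$. By \eqref{e:traces}, $e\tau=0$ if and only if $\tr\hat s=0$. Since $\ell e=\ell\te$, this proves that $\mathcal S=\{\tau_s:s\in\mathcal D\}$.

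For $s\in\mathcal D$ we have $\varrho n=\beta$, $\varrho\ell=0$, $\varrho s=0$ and $\te^{[N-3]}s=0$. Therefore
\[
\varrho\tau_s=\beta\ell\,\te^{[N-4]}s=e^{[N-3]}s,\qquad e^{[N-2]}s=\beta\ell\,\te^{[N-3]}s=0 .
\]
The last identity in \eqref{e:key} follows from \eqref{e:traces} and $n\ell\beta=-n\beta\ell$.

(2) An element $v$ of $\Ker W^{1,2}$ does not involve $n$, by Lemma \ref{l:W}(3), so $\varrho v=\trho v$. All its coefficients have $i<j$, except that of $\ell$. So $\varrho v=0$ forces $v=\ell s$ with $\hat s$ symmetric. For such forms, $e^{[N-3]}\ell s=0$ is equivalent to $\tr\hat s=0$.

(3) Since $\varrho e=0$, the map $\varrho$ sends $\Ker W^{1,2}$ into $\Ker W^{2,1}$. By (2) and Lemma \ref{l:W}(3), the codimension of the image is the rank of $\mathcal D$. The image is annihilated by $\mathcal S$, because $\tau_s[v,e]=e^{[N-3]}sv=0$ for $v\in\Ker W^{1,2}$. On the other hand, $\beta\mathcal D$ lies in $\Ker W^{2,1}$ by \eqref{e:traces}, and it pairs perfectly with $\mathcal S$ by \eqref{e:key}. It is therefore a complement of the image.
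\end{proof}

\end{document}
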